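# Blow-up without symmetry or moments in generalized Keller–Segel models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove blow-up criteria for the generalized Keller–Segel equation of Biler and Karch that require neither symmetry nor a finite moment. For logarithmic attraction, and for an explicit range of Riesz attractions, a large critical Morrey norm alone forces blow-up, while a small one gives global existence. For the planar system with fractional diffusion of order $1<\alpha<2$, this proves a conjecture of Biler, Cieślak, Karch and Zienkiewicz in its scale-invariant case. We also remove the moment assumption from the concentration criterion for the classical three-dimensional system.

## 1. Introduction and results

Let $d\ge2$, $1<\alpha\le2$ and $1<\beta\le d$, and put
$$a=d-\beta,\qquad s=d+2-\alpha-\beta .$$
We study
$$\partial_tu+(-\Delta)^{\alpha/2}u+\nabla\cdot(u\,b[u])=0,\qquad b[u](x)=\chi\int_{\mathbb R^d}\frac{y-x}{|y-x|^{a+2}}\,u(y)\,dy .\tag{1}$$
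The constant $\chi>0$ is chosen so that $b[u]=\nabla(-\Delta)^{-\beta/2}u$.

Throughout, $0\le u_0\in L^1\cap L^\infty$ and $M=\int u_0>0$. We use the standard local theory, which follows from Duhamel's formula as in [BK, §3], the bound $\|b[u]\|_\infty\le C\|u\|_{L^1\cap L^\infty}$, and the fact that $b$ commutes with derivatives. There is a unique maximal mild solution $u\in C([0,T);L^1)$ that is bounded on compact time intervals. It is nonnegative, has mass $M$, and lies in $C^1((0,T);W^{k,1}\cap W^{k,\infty})$ for every $k$. If $T<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T$.

For $f\ge0$ write
$$[f]_\sigma=\sup_{x\in\mathbb R^d,\ R>0}R^{-\sigma}\int_{B(x,R)}f .$$
The *critical Morrey norm* $[u_0]_s$ is invariant under the scaling of (1).

### Previous results

Biler and Karch [BK, Theorem 2.3] proved that $T<\infty$ in two cases. The first is $\alpha=2$, $\beta=d$, $\chi M>2d$, with finite second moment. The second is $s>0$ and
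$$\int|x|^\gamma u_0\,dx\le c\,M^{1+\gamma/s},\qquad 1<\gamma<\alpha,\tag{2}$$
with $c$ small. The strongest later results known to me are as follows.

* **Radial data, $\beta=2$.** A large critical Morrey norm implies blow-up, by work of Biler, Karch and Zienkiewicz [BKZ1, BKZ2, BZ]. Naito [N] refined the thresholds for $\alpha=2$.

* **The classical planar system.** Wei [W] proved, without moments, that blow-up occurs exactly when $M>8\pi$.

* **Nonradial data, fractional diffusion.** For $d=\beta=2$ and $0<\alpha<2$, Biler, Cieślak, Karch and Zienkiewicz [BCKZ, Theorem 2.1(iii)] proved blow-up when $R^{\alpha-2}\int_{B(x,R)}u_0$ is large *and the mass outside $B(x,R)$ is small*. In their Remark 2.5 they conjecture that the second condition is unnecessary, and state that this can be shown for $\alpha$ close to 2. See also [BKZ1, Proposition 3.1 and Remark 3.5], where the argument is carried out for $\alpha=2$. Lafleche and Salem [LS] treat other kernels for even data with a moment condition.

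* **Nonradial data, classical system in $d\ge3$.** Besides (2), there are criteria involving the free energy and a moment, for example in [CCE]. Without a second moment, Ogawa and Wakui [OW] showed that an entropy condition forces blow-up in finite or infinite time.

### New results

**Theorem 1 (logarithmic attraction).** *Let $\beta=d$, and define*
$$\kappa=\frac{2^\alpha\,\Gamma(\frac{d+\alpha}2)\,\Gamma(1+\frac\alpha2)}{\Gamma(\frac d2)},\qquad N(x,R)=\chi\int\frac{R^\alpha\,u_0(y)}{R^2+|y-x|^2}\,dy,\qquad N_*=\sup_{x,R}N(x,R).$$
*If $\theta:=N(x_0,R_0)-\kappa/(\alpha-1)>0$ for some $x_0,R_0$, then*
$$T\le\frac{R_0^\alpha}{\theta}\Big(\frac{10N_*}{\theta}\Big)^{1/(\alpha-1)}<\infty .$$

Here $\frac\chi2[u_0]_s\le N_*\le C[u_0]_s$. For $d=2$, Theorem 1 therefore proves the conjecture of [BCKZ] for equation (1) and every $\alpha\in(1,2)$. The threshold is explicit and independent of the total mass. For $\alpha=2$ we have $N_*=\chi M$ and $\kappa=2d$, so the first case of [BK] holds in every dimension without a moment.

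**Theorem 2 (Riesz attraction).** *Let $\beta>d-1$, $s>0$ and $0<\sigma\le\min\{s,\sqrt{(1-a)/2}\}$. There is $C=C(d,\alpha,\beta,\sigma)$ such that $T<\infty$ whenever*
$$[u_0]_\sigma>C\,M^{1-\sigma/s}.\tag{3}$$

Condition (2) puts half of the mass in a ball of radius $(2c)^{1/\gamma}M^{1/s}$, so it implies (3) when $c$ is small. In (3), the ball may carry an arbitrarily small fraction of the mass, and the remaining mass may lie anywhere. For $d=2$, Theorems 1 and 2 cover all the parameters of [BK].

**Corollary 3 (dichotomy).** *Suppose that $\beta=d$, or that $2s^2+a\le1$. The latter holds whenever $\alpha+\beta\ge d+\frac32$. There are constants $0<c<C$, depending only on $d,\alpha,\beta$, such that*
$$[u_0]_s<c\ \Longrightarrow\ T=\infty,\qquad\qquad [u_0]_s>C\ \Longrightarrow\ T<\infty .$$

The first implication is a standard small-data result. It shows that the second is optimal up to the value of the constant.

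**Theorem 4 (the classical system in $\mathbb R^3$).** *Let $d=3$ and $\alpha=\beta=2$. There are absolute constants $\varepsilon_0,C_0>0$ such that $T\le M^2$ if either of the following holds:*

*(a) $\displaystyle\int_{B(x_0,\varepsilon_0M)}u_0>(1-\varepsilon_0)M$ for some $x_0$;*

*(b) $\displaystyle\frac1{8\pi}\iint\frac{u_0(x)u_0(y)}{|x-y|}\,dx\,dy-\int u_0\log_+(M^2u_0)\,dx>C_0M$.*

By Chebyshev's inequality, (2) with small $c$ implies (a).

None of our constants depends on $\|u_0\|_\infty$, and the concentration hypotheses are stable under small $L^1$ perturbations. The concentration criteria thus also give blow-up for unbounded data whose solutions are continuous in $L^1$ and bounded for positive times.

We make no claim for $\beta\le d-1$ beyond Theorem 4. In particular, we do not prove the nonradial Morrey criterion for the classical system in $d\ge3$. We also do not treat the cases of the conjecture in [BCKZ] with $\alpha\le1$ or with degradation of the chemical.

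**Origin of the ideas.** Localized moments are used in [BCKZ, BKZ1, BKZ2]. Evaluating an evolution at an optimal centre or scale is in the spirit of [W] and [KNV]. For measures on a line, the inviscid part of Lemma 5 reduces to the known complex Burgers structure; see [CC]. Lemma 10 borrows the sliding parabolas of the Alexandrov–Bakelman–Pucci method.

In the proofs we replace $u$ by $\chi u$, so that $\chi=1$, and we write $d\mu=u(x,t)\,dx$.

## 2. Proof of Theorem 1

Let $a=0$. For $R>0$ set
$$p(x,R,t)=\int\frac{R\,d\mu(y)}{R^2+|y-x|^2},\qquad q(x,R,t)=\int\frac{(y-x)\,d\mu(y)}{R^2+|y-x|^2}.$$

**Lemma 5.** *For $0<t<T$,*
$$0\le\partial_tp+q\cdot\nabla_xp+p\,\partial_Rp+(-\Delta_x)^{\alpha/2}p\le\frac{4p^2}R,\tag{4}$$
$$(-\Delta_x)^{\alpha/2}p\le\kappa R^{-\alpha}p.\tag{5}$$

*Proof.* By translation and scaling, take $x=0$ and $R=1$. Write $\phi_y=\phi(y)=(1+|y|^2)^{-1}$. Testing (1) with $\phi$ and symmetrizing gives
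$$\partial_tp+(-\Delta_x)^{\alpha/2}p=\iint H\,d\mu\,d\mu,\qquad H(y,z)=\frac{(y\phi_y^2-z\phi_z^2)\cdot(y-z)}{|y-z|^2}.$$
We have
$$y\phi_y^2-z\phi_z^2=\tfrac12(\phi_y^2+\phi_z^2)(y-z)+\tfrac12(\phi_y^2-\phi_z^2)(y+z),$$
$$\phi_y-\phi_z=-\phi_y\phi_z\,(y+z)\cdot(y-z).$$
Let $h$ be the distance from the origin to the line through $y$ and $z$. Then
$$\frac{((y+z)\cdot(y-z))^2}{|y-z|^2}=|y+z|^2-4h^2=\phi_y^{-1}+\phi_z^{-1}-2+2y\cdot z-4h^2 .$$
Combining these identities,
$$H=-\phi_y\phi_z+\phi_y\phi_z(\phi_y+\phi_z)(1-y\cdot z)+2\phi_y\phi_z(\phi_y+\phi_z)h^2 .$$
Since $h\le\min(|y|,|z|)$, the last term lies between $0$ and $4\phi_y\phi_z$.

At $(x,R)=(0,1)$,
$$p=\int\phi\,d\mu,\quad q=\int y\phi\,d\mu,\quad\nabla_xp=2\int y\phi^2d\mu,\quad\partial_Rp=\int(\phi-2\phi^2)\,d\mu .$$
Hence the first two terms of $H$ integrate to $-p\,\partial_Rp-q\cdot\nabla_xp$. This proves (4).

For (5), let $g_\lambda(y)=e^{-\lambda|y|^2}$. Then
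$$g_\lambda(y+z)+g_\lambda(y-z)=2g_\lambda(y)g_\lambda(z)\cosh(2\lambda y\cdot z)\ge2g_\lambda(y)g_\lambda(z).$$
The representation of $(-\Delta)^{\alpha/2}$ by second differences, or direct differentiation if $\alpha=2$, gives
$$(-\Delta)^{\alpha/2}g_\lambda(y)\le g_\lambda(y)\,(-\Delta)^{\alpha/2}g_\lambda(0)=\frac{2^\alpha\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac d2)}\,\lambda^{\alpha/2}g_\lambda(y).$$
The value at $0$ is computed by the Fourier transform. Since $\phi=\int_0^\infty e^{-\lambda}g_\lambda\,d\lambda$, we obtain $(-\Delta)^{\alpha/2}\phi\le\kappa\phi^{1+\alpha/2}\le\kappa\phi$. ∎

*Proof of Theorem 1.* Solve
$$\dot x=q(x,R,t),\qquad\dot R=p(x,R,t),\qquad(x,R)(0)=(x_0,R_0).$$
The vector field is bounded and Lipschitz on $\{R\ge R_0\}$, and $R$ increases, so the solution exists on $[0,T)$. Along this curve, Lemma 5 gives $\frac{d}{dt}p\ge-\kappa R^{-\alpha}\dot R$. Thus
$$p-\frac{\kappa}{\alpha-1}R^{1-\alpha}$$
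is nondecreasing. Its initial value is $\delta=\theta R_0^{1-\alpha}$, so $\dot R=p\ge\delta$ along the curve.

Let $L=(10N_*/\delta)^{1/(\alpha-1)}>R_0$, and suppose that $T>L/\delta$. The curve reaches $R=L$ at some time $t_1\le L/\delta$. Hence $P(t)=\max_xp(x,L,t)$ satisfies $P(t_1)\ge\delta$.

At a maximum in $x$ we have $\nabla_xp=0$ and $(-\Delta_x)^{\alpha/2}p\ge0$. Also $\partial_Rp\ge-p/R$, because $Rp$ increases with $R$. The function $P$ is continuous, and locally Lipschitz for $t>0$. By the upper bound in (4), it satisfies $P'\le5P^2/L$ almost everywhere. Since $P(0)\le N_*L^{1-\alpha}=\delta/10$,
$$\frac1{P(t_1)}\ge\frac{10}\delta-\frac{5t_1}L\ge\frac5\delta .$$
This contradicts $P(t_1)\ge\delta$. Therefore $T\le L/\delta$, which is the stated bound. ∎

## 3. Proofs of Theorem 2 and Corollary 3

### A localized virial inequality

Let $U=B(0,R)$, $\psi(y)=(R^2-|y|^2)_+$ and $k(z)=z/|z|^{a+2}$. The inequality
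$$2\psi(y)-\psi(y+z)-\psi(y-z)\le2\min(|z|^2,R^2)\,\mathbf 1_U(y)$$
gives $\int\psi\,(-\Delta)^{\alpha/2}u\le KR^{2-\alpha}\mu(U)$. Here $K=K(d,\alpha)$, and $K=2d$ if $\alpha=2$. Symmetrizing the drift term on $U\times U$ gives, for all admissible parameters,
$$\frac d{dt}\int\psi\,d\mu\ge\mathcal I-KR^{2-\alpha}\mu(U),\tag{6}$$
where
$$\mathcal I=\iint_{U\times U}\frac{d\mu(y)\,d\mu(z)}{|y-z|^a}-2\int_U\int_{U^c}y\cdot k(z-y)\,d\mu(z)\,d\mu(y).$$

Now assume the hypotheses of Theorem 2, so that $a<1$ and $\sigma<1$. Define
$$G(x,R,t)=\int(R^2-|y-x|^2)_+\,d\mu(y),\qquad\Theta(t)=\max_{x,R}R^{-2-\sigma}G(x,R,t).$$
The maximum exists because $u(t)\in L^1\cap L^\infty$. The function $G$ is $C^1$ in $(x,R)$, and $\frac38[u(t)]_\sigma\le\Theta(t)\le[u(t)]_\sigma$. By Hölder's inequality,
$$|\Theta(t)-\Theta(t')|\le C\|u(t)-u(t')\|_{d/(d-\sigma)},$$
so $\Theta$ is continuous on $[0,T)$.

**Lemma 6.** *There is $\eta=\eta(a,\sigma)>0$ such that, if the maximum defining $\Theta(t)$ is attained at $(0,R)$, then $\mathcal I\ge\eta\,\mu(U)^2R^{-a}$.*

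*Proof.* By homogeneity, take $R=1$ and $\Theta=1$. Put $m=\mu(U)$. The conditions $G=1$, $\partial_RG=2+\sigma$ and $\nabla_xG=0$ give
$$m=1+\frac\sigma2,\qquad\int_U|y|^2d\mu=\frac\sigma2,\qquad\int_Uy\,d\mu=0.\tag{7}$$
Thus $\iint_{U\times U}|y-z|^2d\mu\,d\mu=m\sigma\le m^2$. By Jensen's inequality, the first term of $\mathcal I$ is at least $m^2$.

Let $\nu$ be the image of $\mu$ under $y\mapsto|y|^2$, and let $d\nu_0=\frac{m\sigma}2\xi^{\sigma/2-1}d\xi$ on $(0,\infty)$. Maximality in the radius says that
$$\int(\lambda-\xi)_+\,d\nu\le\lambda^{1+\sigma/2}=\int(\lambda-\xi)_+\,d\nu_0\qquad(\lambda>0).$$
By (7), $\nu$ and $\nu_0$ have the same mass and first moment on $[0,1]$. Subtracting $\int_{[0,1]}(\lambda-\xi)$ from both sides yields
$$\int_{[0,1]}(\xi-\lambda)_+\,d(\nu-\nu_0)\le0\quad(0<\lambda<1),\qquad\int_{(1,\infty)}(\lambda-\xi)_+\,d(\nu-\nu_0)\le0\quad(\lambda>1).$$

For $n\ge1$, the convex function $\xi^{(n+1)/2}$ on $[0,1]$ is a linear function plus a nonnegative superposition of the functions $(\xi-\lambda)_+$. The convex function $\xi^{-(n+1+a)/2}$ on $(1,\infty)$ is a nonnegative superposition of the functions $(\lambda-\xi)_+$. Therefore
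$$\int_U|y|^{n+1}d\mu\le\frac{m\sigma}{n+1+\sigma},\qquad\int_{U^c}|z|^{-n-1-a}d\mu\le\frac{m\sigma}{n+1+a-\sigma}.\tag{8}$$

By the last identity in (7), we may replace $k(z-y)$ by $k(z-y)-k(z)$ in $\mathcal I$. The operator norm of $Dk(z)$ is $(a+1)|z|^{-a-2}$. So for $|y|<|z|$,
$$|k(z-y)-k(z)|\le(|z|-|y|)^{-a-1}-|z|^{-a-1}=\sum_{n\ge1}c_n\frac{|y|^n}{|z|^{n+1+a}},$$
where $c_n=(a+1)\cdots(a+n)/n!$. With (8), this gives
$$\mathcal I\ge m^2(1-2\sigma^2\Sigma),\qquad\Sigma=\sum_{n\ge1}\frac{c_n}{(n+1+\sigma)(n+1+a-\sigma)}.$$

Put $e_n=c_n/(n+a)$. Then $e_1=1$ and $e_{n+1}=c_n/(n+1)$, so
$$\Sigma<\sum_{n\ge1}\frac{c_n}{(n+1)(n+a)}=\frac1{1-a}\sum_{n\ge1}(e_n-e_{n+1})\le\frac1{1-a}.$$
Since $2\sigma^2\le1-a$, the number $\eta=1-2\sigma^2\Sigma$ is positive. ∎

*Proof of Theorem 2.* Set $\Theta_*=(2K/\eta)^{\sigma/s}M^{1-\sigma/s}$. Suppose that $\Theta(t)\ge\Theta_*$ at some $t>0$. Let $R$ and $m$ be the radius and mass of a maximizing ball. Then $\Theta R^\sigma\le m\le M$. Since $\sigma\le s$,
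$$KR^s\le K\,m\,M^{s/\sigma-1}\Theta^{-s/\sigma}\le\frac\eta2m .$$
Keep this ball fixed and apply (6) and Lemma 6, recalling that $s=a+2-\alpha$. The lower right derivative of $\Theta$ satisfies
$$D_+\Theta\ge R^{-2-\sigma-a}\,m(\eta m-KR^s)\ge\frac\eta2\Theta^2R^{\sigma-a-2}\ge\frac\eta2M\Theta\Big(\frac\Theta M\Big)^{(a+2)/\sigma}.$$
If the constant in (3) is large enough, then $\Theta(0)>\Theta_*$. The differential inequality then holds throughout $(0,T)$. It is superlinear, and $\Theta$ is finite on $[0,T)$, so $T<\infty$. ∎

*Proof of Corollary 3.* Blow-up follows from Theorem 1 if $\beta=d$, and otherwise from Theorem 2 with $\sigma=s$. Since $a\le s$, the condition $s\le\frac12$ implies $2s^2+a\le1$.

For global existence, consider the continuous function
$$X(t)=\sup_{0<\tau\le t}\Big([u(\tau)]_s+\tau^{(d-s)/\alpha}\|u(\tau)\|_\infty\Big),\qquad X(0+)=[u_0]_s .$$
Splitting the integral in (1) at distance $r=t^{1/\alpha}$ gives
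$$\|b[u(t)]\|_\infty\le C\big(r^{\beta-1}\|u(t)\|_\infty+r^{1-\alpha}[u(t)]_s\big)\le Ct^{1/\alpha-1}X(t).$$
The kernel $P_t$ of $e^{-t(-\Delta)^{\alpha/2}}$ satisfies $\|P_t\|_1=1$, $\|\nabla P_t\|_1\le Ct^{-1/\alpha}$ and $\|P_t*f\|_\infty\le Ct^{-(d-s)/\alpha}[f]_s$.

Apply Duhamel's formula on $[0,t]$ for the Morrey norm, and on $[t/2,t]$ for the supremum norm. The integral $\int_0^t(t-\tau)^{-1/\alpha}\tau^{1/\alpha-1}d\tau$ is a finite constant, so $X\le C[u_0]_s+CX^2$. If $[u_0]_s$ is small, continuity keeps $X$ bounded, and $T=\infty$. ∎

## 4. Proof of Theorem 4

Now $a=1$, and the series in Lemma 6 diverges. We shall instead control the pull across the sphere by the entropy, after averaging over radii and over time.

Replace the original solution by $\frac{\ell^2}{4\pi}u(\ell x,\ell^2t)$ with $\ell=M/4\pi$. Then
$$\partial_tu=\Delta u-\nabla\cdot(u\nabla v),\qquad v=|x|^{-1}*u,\qquad-\Delta v=4\pi u,\qquad\int u=1 .$$
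We assume that this solution exists on $[0,2]$ and show that neither (a) nor (b) can hold. This suffices, since $2\ell^2\le M^2$. In this section, $C$ and $c$ denote positive absolute constants.

Put $w=\max(u,1)$ and
$$E=\int uv,\qquad F=\int(w\log w-w+1)-\frac E2,\qquad D=\int u\,|\nabla(\log w-v)|^2,$$
$$J=u\nabla(\log w-v)=\nabla w-u\nabla v,\qquad\Lambda=\log(2+ED).$$
For $t>0$, the function $w-1$ is Lipschitz with compact support, and $\|J\|_1\le\sqrt D$. The truncated free energy $F$ is continuous on $[0,2]$. Since $\partial_tu=\nabla\cdot(J+\nabla\min(u,1))$,
$$F'=-D+\int\nabla v\cdot\nabla\min(u,1)=-D+4\pi\int u\min(u,1)\le4\pi-D.\tag{9}$$

### 4.1. Three estimates at a fixed time

**Lemma 7.** $\int u\log w\le E+2\Lambda$.

*Proof.* Let $\xi=(\log w-v)_+$ and $f=e^{\xi/2}-1$. The function $f$ is Lipschitz with compact support. On $\{\xi>0\}$ we have $e^\xi\le u$, so $\int|\nabla f|^2\le D$. Since $\int|\nabla v|^2=4\pi E$,
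$$\int uf=\frac1{4\pi}\int\nabla v\cdot\nabla f\le\sqrt{ED}.$$
Jensen's inequality gives $\int u\xi\le2\log(1+\sqrt{ED})\le2\Lambda$. Finally, $\log w\le v+\xi$. ∎

For $0<\varepsilon\le\frac12$, call a pair $(x,y)$ *$\varepsilon$-light* if
$$\mu\big(B(x,2|x-y|)\big)\le\varepsilon|x-y| .$$
Let $E_\varepsilon(\Omega)$ be the integral of $|x-y|^{-1}d\mu(x)\,d\mu(y)$ over the $\varepsilon$-light pairs with $x\in\Omega$. Write $E_\varepsilon=E_\varepsilon(\mathbb R^3)$.

**Lemma 8.** $E_\varepsilon\le C\varepsilon\,\big(E+\Lambda+\log\frac1\varepsilon\big)$.

*Proof.* Let $u^*(x)=\max\{1,\sup_rr^{-3}\mu(B(x,r))\}$. We have $|x-y|^{-1}=2\int_{|x-y|}^{2|x-y|}r^{-2}dr$. For a light pair, every $r$ in this range satisfies $\mu(B(x,r))\le\varepsilon r$. By Fubini's theorem,
$$\int_{\{y:\,(x,y)\text{ light}\}}\frac{d\mu(y)}{|x-y|}\le2\int_0^\infty\min\Big\{u^*(x)r^2,\ \varepsilon,\ \frac1r\Big\}\frac{dr}r=\varepsilon\Big(3+3\log\frac1\varepsilon+\log u^*(x)\Big).$$
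Distinguishing the cases $u^*\le w^4$ and $u^*>w^4$ gives
$$u\log u^*\le4u\log w+(u^*)^{1/4}\log u^* .$$
By the Hardy–Littlewood maximal inequality, $|\{u^*>\lambda\}|\le C/\lambda$ for $\lambda\ge1$. Hence the last term has integral at most $C$. Now apply Lemma 7. ∎

**Lemma 9.** $E+|F|\le C(1+\sqrt D)$.

*Proof.* For $j=1,2,3$ and $\zeta\in\mathbb R$, antisymmetry gives
$$Q_j(\zeta):=\int_{\{x_j<\zeta\}}u\,\partial_jv=\iint_{\{x_j<\zeta<y_j\}}\frac{y_j-x_j}{|x-y|^3}\,d\mu(x)\,d\mu(y).$$
Thus $\sum_j\int Q_j\,d\zeta=E/2$. From $u\nabla v=\nabla(w-1)-J$ and $w-1\le u$, we also get
$$Q_j(\zeta)\le\int_{\{x_j=\zeta\}}u\,dS+\sqrt D .$$

Let $Z_j$ be the set of $\zeta$ for which $\mu(\{|x_j-\zeta|\le3r\})>\varepsilon r$ for some $r>0$. The one-dimensional maximal inequality gives $|Z_j|\le C/\varepsilon$. Hence $\int_{Z_j}Q_j\le1+C\varepsilon^{-1}\sqrt D$.

If $\zeta\notin Z_j$, every pair with $x_j<\zeta<y_j$ is $\varepsilon$-light. Hence $\int_{Z_j^c}Q_j\le E_\varepsilon$. Altogether,
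$$\frac E2\le3+C\varepsilon^{-1}\sqrt D+3E_\varepsilon .$$
Use Lemma 8 and $\Lambda\le C(1+E+\sqrt D)$, and fix $\varepsilon$ small enough to absorb $E$. This gives $E\le C(1+\sqrt D)$. Since $0\le w\log w-w+1\le u\log w$, Lemma 7 then bounds $|F|$. ∎

### 4.2. Proof of (b)

By (9) and Lemma 9, $F'\le C-cF^2$. The solution exists on $[0,2]$, so comparison with this Riccati equation gives
$$-C\le F(t)\le C/t\qquad(0<t\le1).\tag{10}$$
In particular, $F(0)\ge-C$. Undoing the scaling shows that (b) implies $F(0)<-C_0$. This is a contradiction if $C_0$ is large.

For the proof of (a) we record a consequence of (10). Together with (9), it gives $\int_t^1D\le C/t$, and hence $\int_0^1t^2D\,dt\le C$. By Lemma 9,
$$\Lambda\le C\log(2+D)\le C\big(\log(2+t^2D)+2\log(1/t)\big).$$
Therefore
$$\int_0^1\Lambda\,dt\le C.\tag{11}$$

### 4.3. A virial inequality with a moving radius

Let $L\ge200$ and $\varepsilon=100/L$. Fix any point of $\mathbb R^3$ as origin, and write $B_r=B(0,r)$. Define
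$$W(\lambda,t)=\int\min(|x|^2,\lambda)\,d\mu=\lambda-\int(\lambda-|x|^2)_+\,d\mu\qquad(\lambda\in\mathbb R),$$
$$S(z,t)=\min_{\lambda\in\mathbb R}\Big\{W(\lambda,t)+\frac{(\lambda-z)^2}{2L^2}\Big\},\qquad\bar S(t)=\frac1{L^2}\int_{2L^2}^{3L^2}S(z,t)\,dz,$$
$$V(t)=\iint_{B_L\times B_L}\frac{d\mu(x)\,d\mu(y)}{|x-y|}.$$

**Lemma 10.** *For $0\le t\le1$,*
$$\bar S(t)+\int_0^tV\,d\tau\le\bar S(0)+\int_0^t\big(7\mu(B_{2L})+20E_\varepsilon(B_{2L})\big)\,d\tau.\tag{12}$$

*Proof.* Fix a time. The function $W$ is $C^1$ and concave in $\lambda$, with $0\le W_\lambda\le1$. For $z\in[2L^2,3L^2]$, let $\lambda(z)$ be the smallest minimizer. Then
$$\lambda(z)=z-L^2W_\lambda(\lambda(z))\in[L^2,3L^2].\tag{13}$$
Adding the minimality inequalities for two values of $z$ shows that $\lambda(z)$ is nondecreasing. Concavity and (13) improve this to
$$\lambda(z')-\lambda(z)\ge z'-z\qquad(z'>z).\tag{14}$$

Next, compare $\lambda=\lambda(z)$ with $\lambda\pm2h$, where $h>0$:
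$$\int\big(2h-\big||x|^2-\lambda\big|\big)_+d\mu=2W(\lambda)-W(\lambda+2h)-W(\lambda-2h)\le\frac{4h^2}{L^2}.$$
So the shell $\{||x|^2-\lambda|\le h\}$ has mass at most $4h/L^2$. Suppose that $|x|^2<\lambda<|y|^2$ and $r=|x-y|\le L$. Then $B(x,2r)$ lies in the shell with $h=21Lr$, and so has mass at most $84r/L$. Thus every such pair is $\varepsilon$-light.

The function $S(z,\cdot)$ is continuous on $[0,1]$ and locally Lipschitz for $t>0$. At almost every time, its derivative is $\partial_tW$ evaluated at the minimizer. Apply (6) with $R=\sqrt{\lambda(z)}\in[L,2L]$:
$$\partial_tS\le6\mu(B_{2L})-V+4L\iint_{\{|x|^2<\lambda(z)<|y|^2\}}\frac{d\mu(x)\,d\mu(y)}{|x-y|^2}.$$

Pairs with $|x-y|>L$ contribute at most $\mu(B_{2L})$ to the last term. Each remaining pair is light and has $x\in B_{2L}$. By (14), it occurs for a set of $z$ of length at most $|y|^2-|x|^2\le5L|x-y|$. After averaging over $z$, these pairs contribute at most $20E_\varepsilon(B_{2L})$. Integrating in time gives (12). ∎

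### 4.4. Proof of (a)

**Step 1: $\int_0^1E\,dt\le C$.** The second formula for $W$ and (13) give
$$z-\tfrac12L^2-3L^2\mu(B_{2L})\le S(z,t)\le z-\tfrac12L^2 .$$
Hence $\bar S(0)-\bar S(1)\le3L^2\int_{B_{2L}}u(x,1)\,dx$.

Take $t=1$ in (12), integrate over all choices of origin, and divide by $|B_{2L}|$. A pair with $|x-y|\le L/2$ lies in $B_L\times B_L$ for a set of origins of volume at least $|B_{2L}|/64$. The other pairs contribute at most $2/L$ to $E$. Using Lemma 8 and (11), we obtain
$$\frac1{64}\int_0^1\Big(E-\frac2L\Big)dt\le3L^2+7+20\int_0^1E_\varepsilon\,dt\le3L^2+7+\frac CL\Big(\int_0^1E\,dt+\log L\Big).$$
The integral $\int_0^1E\,dt$ is finite because $u$ is bounded on $[0,1]$. Choosing $L$ to be a large absolute constant proves the claim.

By Lemma 8 and (11), it follows that
$$\int_0^1E_\varepsilon\,dt\le C\varepsilon\log\frac1\varepsilon\qquad\text{for every }0<\varepsilon\le\tfrac12.\tag{15}$$

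**Step 2: the contradiction.** Put $t_0=2^{-18}$. By (15), we can choose a new absolute constant $L$ so large that $20\int_0^1E_{100/L}\,dt\le t_0/2$.

Assume (a), and take the centre of the ball as origin. In the rescaled variables, the initial mass outside $B_{4\pi\varepsilon_0}$ is less than $\varepsilon_0$. So, for a sufficiently small absolute $\varepsilon_0$,
$$\bar S(0)\le W(3L^2,0)\le(4\pi\varepsilon_0)^2+3L^2\varepsilon_0\le t_0/2 .$$
By (13), $\bar S(t)\ge W(L^2,t)$. Lemma 10 now gives
$$W(L^2,t)+\int_0^tV\,d\tau\le8t_0\qquad(0\le t\le t_0).$$
By Chebyshev's inequality, $\mu(B_{4\sqrt{t_0}})\ge\frac12$ throughout $[0,t_0]$. On that interval,
$$V\ge\frac14\cdot\frac1{8\sqrt{t_0}}=16 .$$
Taking $t=t_0$ gives $16t_0\le8t_0$, a contradiction. This completes the proof of Theorem 4. ∎
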